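\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LR}{\mathrm{L}(\R)}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\leB}{\leq_{\mathbf B}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\SU}{\mathrm{SU}(2)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
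\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Souslin quasi-orders and definable cardinality]{Souslin quasi-orders and the non-absoluteness\\ of definable cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove under $\AD^+$ that every $\bS^2_1$ quasi-order (in $\LR$, every Souslin quasi-order) is the order of the cardinalities $|X/E|$ along a Borel family of treeable countable Borel equivalence relations. We also prove that having the largest cardinality among the quotients of countable Borel equivalence relations is a $\bS^2_1$-complete property. Hence the cardinalities of these quotients cannot be computed with projective functions, and they are not decided by determinacy. For instance, there is a countable Borel equivalence relation whose quotient is in bijection with $2^{\F_2}/\F_2$ under $\AD_\R$, but is strictly smaller in $\LR$.
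\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What was known}

\subsubsection{Equivalence relations and definable cardinality}
Let $E$ and $F$ be equivalence relations on standard Borel spaces $X$ and $Y$. A \emph{reduction} of $E$ to $F$ is a map $f\colon X\to Y$ such that $p\mathrel{E}p'\Leftrightarrow f(p)\mathrel{F}f(p')$. We write $E\leq F$ if there is one, and $E\leB F$ if there is a Borel one. A reduction induces an injection of $X/E$ into $Y/F$, so $\leB$ is a notion of definable cardinality. A far more generous notion, studied by Hjorth~\cite{Hj95,Hj00}, is ordinary cardinality in $\LR$, or in another model of the Axiom of Determinacy $\AD$ containing all the reals. The two notions agree on much. The Silver and Glimm--Effros dichotomies and the theory of turbulence hold for arbitrary functions in $\LR$. Ergodic-theoretic proofs of non-reducibility survive too, since all functions are measurable there.

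A Borel equivalence relation is \emph{countable} if its classes are countable, and \emph{treeable} if its classes are the components of an acyclic Borel graph. Every countable Borel equivalence relation is Borel reducible to the orbit relation $E_\infty$ of the shift action of the free group $\F_2$ on $X_\infty=2^{\F_2}$~\cite{DJK}. The basic result on the complexity of comparing these relations is from~\cite{AK}.

\begin{theorem}[Adams--Kechris]\label{th:AK}
The set of pairs of (codes for) countable Borel equivalence relations with $E\leB F$ is $\bS^1_2$-complete. Some such pairs have a $\sigma(\bS^1_1)$-measurable reduction but no Borel one.
\end{theorem}

Gao~\cite{Gao} used the same method to reduce every analytic equivalence relation to Borel bi-reducibility. By work of Hjorth~\cite{Hj12}, Ioana~\cite{Io} and Conley--Miller~\cite{CM}, the method is also available for treeable relations. The gap between $\leB$ and cardinality in Theorem~\ref{th:AK} is a small one, and it closes if one allows the absolutely $\bD^1_2$ reductions of~\cite[Chapter~9]{Hj00}.

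\subsubsection{Complete quasi-orders}
Louveau and Rosendal~\cite{LR} proved that every analytic quasi-order is Borel reducible to embeddability between countable graphs, which is itself analytic. Andretta and Motto Ros~\cite{AMR} extended the reduction to $\kappa$-Souslin quasi-orders and graphs of size $\kappa$. The strongest instance of their theorem in $\LR$ is the following.

\begin{theorem}[Andretta--Motto Ros]\label{th:AMR}
Assume $\AD$ and $\mathrm V=\LR$. Every Souslin (equivalently, $\bS^2_1$) quasi-order on $2^\omega$ reduces to embeddability between connected acyclic graphs of size $\bd^2_1$.
\end{theorem}

\subsection{What was wanted}
The memoir~\cite{AMR} has two aims: to reach larger pointclasses, and to allow more liberal reductions. Each of them leads to a basic question.
\begin{enumerate}[label={\upshape(\Alph*)}]
\item\label{q:A} Is there a natural quasi-order \emph{on reals} which is Souslin, and to which all Souslin quasi-orders are \emph{Borel} reducible? This would be the exact analogue of the Louveau--Rosendal theorem. Theorem~\ref{th:AMR} has to leave the setting of Polish spaces.
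\item\label{q:B} How liberal must the reductions be, and does the resulting notion of cardinality depend on the model? One attraction of definable cardinality, stressed in~\cite[Section~14]{AMR}, is that the sizes of simple sets are no longer subject to independence. For Borel $E$ and $F$ one might expect every inequality $|X/E|\leq|Y/F|$ to have an absolutely $\bD^1_2$ witness, or at least a projective one. All models of determinacy with the same reals would then agree about these inequalities.
\end{enumerate}

\subsection{What is proved here}
We answer~\ref{q:A} positively: in $\LR$, the comparison of cardinalities is itself such a quasi-order. We also show that the expectation in~\ref{q:B} fails as badly as it could, already for countable Borel equivalence relations. The base theory is $\ZF+\DC$. Woodin's axiom $\AD^+$ follows both from $\AD+{\mathrm V=\LR}$ and from $\AD_\R$.

\begin{theorem}[Completeness]\label{th:A}
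Assume $\AD^+$. A quasi-order $R$ on $2^\omega$ is $\bS^2_1$ if and only if there is a Borel family $(X_x,E_x)_{x\in2^\omega}$ of treeable countable Borel equivalence relations such that
\[
x\mathrel{R}y\iff|X_x/E_x|\leq|X_y/E_y|.
\]
\end{theorem}

The complexity does not drop when one side of the comparison is fixed to be $E_\infty$.

\begin{theorem}[Universality]\label{th:B}
Assume $\AD^+$. A set $A\subseteq2^\omega$ is $\bS^2_1$ if and only if there is a Borel family $(Y_x,F_x)_{x\in2^\omega}$ of countable Borel equivalence relations such that
\[
x\in A\iff|Y_x/F_x|=|X_\infty/E_\infty|.
\]
\end{theorem}

The families depend only on the formulas defining $R$ and $A$. Thus every $\Sigma^2_1$ statement, such as ``$\R^\#$ exists'', is equivalent to a cardinal equation between two fixed quotients.

\begin{corollary}\label{cor:sharp}
There are countable Borel equivalence relations $(Y,F)$, $(X,E)$ and $(X',E')$, the last two treeable, such that the following holds in every inner model of $\DC+\AD^+$ containing all the reals.
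\begin{enumerate}
\item If $\R^\#$ exists, then $|Y/F|=|X_\infty/E_\infty|$ and $|X/E|=|X'/E'|$.
\item Otherwise $|Y/F|<|X_\infty/E_\infty|$, and $|X/E|$ is incomparable with $|X'/E'|$.
\end{enumerate}
\end{corollary}

Under $\AD_\R$, case~(a) holds in $\mathrm V$ and case~(b) in $\LR$. Under $\ZFC$ and a proper class of Woodin cardinals, case~(a) holds in $\mathrm L(\R^\#,\R)$ and case~(b) in $\LR$. So the cardinality of a countable Borel quotient is not determined by the reals, even in the presence of large cardinals. We also determine exactly how liberal the reductions must be.

\begin{corollary}\label{cor:liberal}
Assume $\AD^+$. Every inequality $|X/E|\leq|Y/F|$ with $E,F$ Borel is witnessed by a $\bD^2_1$ reduction. Conversely, for each $D\in\bD^2_1$ there is a countable Borel equivalence relation $F$ such that $E_\infty\leq F$, but no reduction is projective in $D$.
\end{corollary}

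We know of no earlier pair of Borel equivalence relations with a reduction in $\LR$ but no projective one.

\subsection{How it is proved}
A $\bS^2_1$ statement asserts that some function $h\colon2^\omega\to2^\omega$ obeys a Borel constraint on finitely many of its values at a time. The restriction of $h$ to the reals recursive in $d$ is a countable object, so the classes of a countable Borel equivalence relation can be decorated with candidates for it. If $h$ exists, then decorating with its restrictions is a reduction. Conversely, any reduction into the decorated relation selects a countable partial solution for each class. These need not be compatible. But if every real belongs to almost all of their domains, then their limit along Martin's cone measure is a total solution.

The difficulty is to make the domains large, because an arbitrary reduction has no reason to respect Turing degrees. We therefore place over each degree a measure-preserving equivalence relation which cannot be embedded without revealing that degree. For Theorem~\ref{th:A} we use translations of $\SU$, and the degree is recovered from traces. This cannot work for Theorem~\ref{th:B}, where the target may be universal and so has no rigidity of its own. There we show that an orbit of $\SL$ on the torus behaves like an error-correcting code: almost every point can be computed from its image under any measurable embedding.

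Several ideas are borrowed. Marking the fibres of an equivalence relation with rigid ones is due to Adams and Kechris~\cite{AK}. Finite chains are used to secure transitivity, as in~\cite{LR}. Taking limits along Martin's measure is a standard technique under $\AD$. Proposition~\ref{prop:ioana} is a form of a theorem of Ioana~\cite{Io}, which builds on an argument of Furman~\cite{Fu}; we include a short proof along their lines. The torus action is the source of Margulis's expanders~\cite{Mg}, its rigidity was used in orbit equivalence by Gaboriau and Popa~\cite{GP}, and correcting errors by expansion is the idea behind expander codes~\cite{SS}.

\subsection{Annotated content}
Section~\ref{sec:prelim} collects what we need about determinacy and shows how partial solutions are glued. Section~\ref{sec:rigid} proves the two rigidity results, which use no determinacy. Section~\ref{sec:construction} builds the treeable family, and Section~\ref{sec:completeness} proves Theorem~\ref{th:A}. Section~\ref{sec:universality} proves Theorem~\ref{th:B} and depends only on Sections~\ref{sec:prelim} and~\ref{subsec:torus}. Section~\ref{sec:applications} contains the corollaries.

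\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Basic notions}
Any assumption beyond $\ZF+\DC$ is stated explicitly. Reals are elements of $2^\omega$, and each real $r$ codes a sequence of reals $(r)_0,(r)_1,\dots$ in the usual way. Let $\Phi^d_e$ be the real computed by the $e$-th program with oracle $d$, or the zero sequence if that program does not compute a real. Put $I_d=\{u\mid u\leq_{\mathrm T}d\}=\{\Phi^d_e\mid e\in\omega\}$. Haar probability measure on a compact group is always denoted by $\mu$.

A \textbf{Borel family} of countable Borel equivalence relations is given by a countable Borel equivalence relation $E$ on a standard Borel space $X$, together with an $E$-invariant Borel map $X\to2^\omega$. The fibre over $x$ is $X_x$, and $E_x$ is the restriction of $E$ to it.

\subsection{Determinacy}
We use two consequences of $\AD$. First, every subset of a standard probability space is measurable. Second, every Turing invariant set of reals contains or is disjoint from a cone $\{d\mid d\geq_{\mathrm T}d_0\}$~\cite{Ma}.

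A set $A\subseteq(2^\omega)^n$ is $\bS^2_1$ if
\begin{equation}\label{eq:sigma21}
x\in A\iff\exists D\subseteq2^\omega\ \Psi(x,D),
\end{equation}
where $\Psi$ is a formula of second-order arithmetic with real parameters and a predicate for $D$. This pointclass has a universal set, so $\bS^2_1\neq\bD^2_1$. Beyond $\AD$, we use $\AD^+$ only through the next theorem. It is due to Solovay and to Martin and Steel~\cite{MS} in $\LR$, and to Woodin in general; see~\cite[Section~9.1]{Wo} and~\cite{La}.

\begin{theorem}[$\AD^+$]\label{th:basis}
If $\exists D\,\Psi(x,D)$ holds, then it holds for some $D\in\bD^2_1$. The class $\bD^2_1$ is closed under continuous preimages, countable Boolean operations and real quantifiers. Every $\bS^2_1$ relation on the reals is uniformized by a function with $\bS^2_1$ graph. If $\mathrm V=\LR$, then the Souslin sets are exactly the $\bS^2_1$ sets.
\end{theorem}

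The following observation is made for $\LR$ in~\cite[Section~2]{AMR}.

\begin{lemma}[$\AD^+$]\label{lem:lift}
For Borel $E$ and $F$, the statement $|X/E|\leq|Y/F|$ is $\Sigma^2_1$ in the codes. It holds if and only if $E\leq F$, and in that case there is a $\bD^2_1$ reduction.
\end{lemma}

\begin{proof}
An injection between the quotients exists if and only if there is a set $D\subseteq X\times Y$ which projects onto $X$ and satisfies $p\mathrel{E}p'\Leftrightarrow q\mathrel{F}q'$ for all $(p,q),(p',q')\in D$. Choose such a $D$ in $\bD^2_1$ and uniformize it. The result is a reduction, and a total function with $\bS^2_1$ graph has $\bD^2_1$ graph.
\end{proof}

This already gives the ``if'' directions of Theorems~\ref{th:A} and~\ref{th:B}.

\subsection{Witnesses}

\begin{definition}
Let $P\subseteq(2^\omega)^n\times(2^\omega)^k\times(2^\omega)^k$ be Borel. A partial function $\phi$ from $2^\omega$ to $2^\omega$ is a \textbf{partial witness} for $x\in(2^\omega)^n$ if
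\[
(x,u_1,\dots,u_k,\phi(u_1),\dots,\phi(u_k))\in P\quad\text{for all }u_1,\dots,u_k\in\dom\phi.
\]
It is a \textbf{witness} for $x$ if in addition $\dom\phi=2^\omega$.
\end{definition}

Any restriction of a witness is a partial witness. For a countable $\phi$, being a partial witness for $x$ is a Borel property of $x$ and an enumeration of $\phi$.

\begin{lemma}\label{lem:skolem}
Let $A$ be as in~\eqref{eq:sigma21}. There is a Borel set $P$, depending only on $\Psi$ and its parameters, such that every $x$ with a witness belongs to $A$. Under $\AD^+$, every $x\in A$ has a witness.
\end{lemma}

\begin{proof}
Identifying numbers with particular reals, view $\Psi$ as a first-order formula about $D$ and finitely many Borel relations on $2^\omega$. Put it in prenex form and introduce Skolem functions $f_1,\dots,f_l$, of arities $n_1,\dots,n_l$. Replace each ``$t\in D$'' by ``$f_0(t)=0^\omega$'', where $f_0$ has arity $n_0=1$. Fix Borel injections $e_i\colon(2^\omega)^{n_i}\to2^\omega$ with disjoint ranges, and replace $f_i$ by $h\circ e_i$. We now have a universal formula about one unary function $h$.

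Working from the inside out, replace each term $h(t)$ by $h(u)$, where $u$ is a new universally quantified variable, and add the premise $u=t$. For total $h$ this does not change the meaning. Now $h$ is applied to variables only, so the formula says that $h$ is a witness for $x$ with respect to some Borel $P$.

A witness $h$ yields the set $D=\{v\mid h(e_0(v))=0^\omega\}$ together with Skolem functions for $\Psi(x,D)$. Conversely, assume $\AD^+$ and let $x\in A$. Choose $D\in\bD^2_1$ with $\Psi(x,D)$. By Theorem~\ref{th:basis} every relation projective in $D$ can be uniformized. Hence the Skolem functions exist, and they combine into a witness.
\end{proof}

\subsection{Gluing partial witnesses}
Assume $\AD$, and let $(\Omega,\mu)$ be a standard probability space. For $B\subseteq2^\omega\times\Omega$ let $B_d=\{t\mid(d,t)\in B\}$.

\begin{definition}
An equivalence relation $E$ on $2^\omega\times\Omega$ is \textbf{ergodic over the degrees} if for every $E$-invariant $B$, the number $\mu(B_d)$ is always $0$ or $1$ and depends only on the Turing degree of $d$. An invariant set $B$ is then called \textbf{large} if $\mu(B_d)=1$ for all $d$ in some cone.
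\end{definition}

By Martin's theorem, the large sets form a countably complete ultrafilter on the invariant sets. Hence an invariant function from a large set into a standard Borel space is constant on a large set.

\begin{lemma}[$\AD$]\label{lem:glue}
Let $E$ be ergodic over the degrees. Let $p\mapsto\phi_p$ be an $E$-invariant assignment, defined on a large set, of partial witnesses for $x$. If $\{p\mid u\in\dom\phi_p\}$ is large for every real $u$, then $x$ has a witness.
\end{lemma}

\begin{proof}
Let $h(u)$ be the value which $p\mapsto\phi_p(u)$ takes on a large set. Given $u_1,\dots,u_k$, some $p$ satisfies $\phi_p(u_i)=h(u_i)$ for all $i$. Since $\phi_p$ is a partial witness, $(x,u_1,\dots,u_k,h(u_1),\dots,h(u_k))\in P$.
\end{proof}

\section{Two rigidity results}\label{sec:rigid}

\subsection{Translations of $\SU$}\label{subsec:su2}
Let $G=\SU$. Fix $a,b,a'\in G$ with algebraic entries which freely generate a free group. The unit quaternions $(1+2i)/\sqrt5$, $(1+2j)/\sqrt5$ and $(1+2k)/\sqrt5$ will do~\cite{LPS}. Put $\Gamma=\langle a,b\rangle$.

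By the theorem of Bourgain and Gamburd~\cite{BG}, the left translation action on $G$ of a non-abelian free subgroup with algebraic entries has spectral gap. That is, it has no almost invariant unit vectors of mean zero in $L^2(G)$. Applying this to $1_B-\mu(B)$, we get $\eta>0$ such that
\begin{equation}\label{eq:gap}
\mu(B\setminus a^{-1}B)+\mu(B\setminus b^{-1}B)\geq\eta\,\mu(B)(1-\mu(B))
\end{equation}
for all measurable $B\subseteq G$. In particular $\Gamma$ acts ergodically and is dense in $G$.

\begin{proposition}[after Ioana~\cite{Io}]\label{prop:ioana}
Let $H$ be a compact metrizable group, and let $\Gamma\leq N\leq G$ and $N'\leq H$ be countable subgroups. Suppose that $\theta\colon G\to H$ is measurable and that $\theta(\nu g)\in N'\theta(g)$ for all $\nu\in N$ and almost all $g$. Then there are a continuous homomorphism $\delta\colon G\to H$ and $y\in H$ such that $\delta(N)\subseteq N'$ and $\theta(g)=\delta(g)y$ on a set of positive measure.
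\end{proposition}

\begin{proof}
First let $\psi\colon G\to H$ be measurable, with $\psi(ag)=\psi(bg)=\psi(g)$ outside a set of measure less than $3\eta/32$. We claim that $\psi$ is constant on a set of measure greater than $3/4$. Otherwise some Borel subset of $H$ has a preimage $B$ with $1/4\leq\mu(B)\leq3/4$. Both $B\setminus a^{-1}B$ and $B\setminus b^{-1}B$ lie in the exceptional set, which contradicts~\eqref{eq:gap}.

The function $c(g)=(\theta(ag)\theta(g)^{-1},\theta(bg)\theta(g)^{-1})$ takes countably many values on a conull set. Hence there is a connected open neighborhood $V$ of $1$ such that $\mu\{g\mid c(gt)\neq c(g)\}<3\eta/32$ for all $t\in V$. Put $\psi_t(g)=\theta(g)^{-1}\theta(gt)$. If $c(gt)=c(g)$, then $\psi_t(ag)=\psi_t(bg)=\psi_t(g)$. So for $t\in V$ the function $\psi_t$ has a constant value $\delta_0(t)$ on a set of measure greater than $3/4$.

Since $\psi_{ts}(g)=\psi_t(g)\psi_s(gt)$, we have $\delta_0(ts)=\delta_0(t)\delta_0(s)$ whenever $t,s,ts\in V$. Since $\psi_t\to1$ in measure as $t\to1$, the map $\delta_0$ is continuous at $1$. As $G$ is simply connected, $\delta_0$ extends to a continuous homomorphism $G\to H$.

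Let $\chi(g)=\theta(g)\delta_0(g)^{-1}$. For each $t\in V$ we have $\chi(gt)=\chi(g)$ on a set of measure greater than $3/4$. By Fubini's theorem, $\chi$ has a constant value $y$ on a set $B$ of positive measure. On $B$ we have $\theta(g)=\delta(g)y$, where $\delta(g)=y\delta_0(g)y^{-1}$.

Finally, choose an open neighborhood $W$ of $1$ such that $\mu(B\cap t^{-1}B)>0$ for $t\in W$. For $\nu\in N\cap W$ and almost any $g\in B\cap\nu^{-1}B$ we get $\delta(\nu)=\theta(\nu g)\theta(g)^{-1}\in N'$. Since $N$ is dense in the connected group $G$, it is generated by $N\cap W$. Thus $\delta(N)\subseteq N'$.
\end{proof}

We also need many free generators which can be told apart by their traces.

\begin{lemma}\label{lem:free}
There is a Cantor set $C\subseteq G\setminus\{a,b\}$ such that:
\begin{enumerate}
\item $\{a,b\}\cup C$ freely generates a free group $\Lambda$;
\item if $s\in C$ and $\lambda$ is in the group generated by $(\{a,b\}\cup C)\setminus\{s\}$, then $\tr\lambda\neq\tr s$.
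\end{enumerate}
\end{lemma}

\begin{proof}
For a reduced word $w$, consider the equations
\[
w(a,b,s_1,\dots,s_n)=1\quad(w\text{ nontrivial}),\qquad\tr w(a,b,s_1,\dots,s_n)=\tr s_0.
\]
The first fails for $s_i=(a')^ia(a')^{-i}$. The second fails for a suitable $s_0$. So each solution set is a proper real-analytic subset of a connected manifold, and is therefore closed and nowhere dense. By Mycielski's theorem~\cite[Theorem~19.1]{Ke}, there is a Cantor set in which no tuple of distinct points solves any of these countably many equations.
\end{proof}

\subsection{Automorphisms of the torus}\label{subsec:torus}
Let $\T^2=\R^2/\Z^2$, and let $|t|$ be the Euclidean distance from $t\in\T^2$ to $0$. A point of $\T^2$ is \emph{recursive in} an oracle if the oracle computes rational approximations to it of any prescribed precision.

\begin{lemma}\label{lem:matrices}
There are $A_1,\dots,A_{300}\in\SL$ and a rational $\rho>0$ such that:
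\begin{enumerate}
\item if $|t|\leq2\rho$, then $|A_it|\geq2|t|$ for all but at most one $i$;
\item if $B\subseteq\T^2$ is measurable and $\mu(B)\leq1/6$, then the set
\[
B^*=\{t\mid A_it\in B\text{ for at least }100\text{ values of }i\}
\]
has measure at most $\mu(B)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq300$, the matrix $\bigl(\begin{smallmatrix}1&i\\ i&i^2+1\end{smallmatrix}\bigr)$ is symmetric and hyperbolic. Its eigenlines have slopes $(i\pm\sqrt{i^2+4})/2$, so the $600$ eigenlines are distinct. Choose pairwise disjoint open double cones $V_i^-,V_i^+\subseteq\R^2\setminus\{0\}$ around the contracting and expanding lines. Let $A_i$ be a power of the $i$-th matrix so high that every nonzero $v\notin V_i^-$ satisfies $A_iv\in V_i^+$ and $\|A_iv\|\geq2\|v\|$. Then~(a) holds as soon as $2\rho\|A_i\|<1/2$ for all $i$.

For~(b), let $U_if=f\circ A_i$. The Fourier transform identifies the functions of mean zero with $\ell^2(\Z^2\setminus\{0\})$. As $A_i$ is symmetric, $U_i$ sends the basis vector at $\xi$ to the one at $A_i\xi$. Given such an $f$, write $f=f_i+f_i'$, where $f_i$ is the part supported in $V_i^-$. The $f_i$ have disjoint supports, and so do the $U_if_i'$. Therefore
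\[
\Bigl\|\sum_iU_if\Bigr\|\leq\sum_i\|f_i\|+\Bigl(\sum_i\|f_i'\|^2\Bigr)^{1/2}\leq2\sqrt{300}\,\|f\|.
\]
Take $f=1_B-\mu(B)$. Then $\frac1{300}\sum_iU_if\geq1/6$ on $B^*$, and Chebyshev's inequality gives $\mu(B^*)\leq36\cdot\frac4{300}\,\mu(B)\leq\mu(B)/2$.
\end{proof}

Let $\mathcal W=\{1,\dots,300\}^{<\omega}$, and for $w=(i_1,\dots,i_n)\in\mathcal W$ let $A_w=A_{i_n}\cdots A_{i_1}$. A nonempty tree $T\subseteq\mathcal W$ is \textbf{thick} if each of its nodes has at least $200$ immediate successors in $T$. A point $t\in\T^2$ \textbf{fits} a labelling $L\colon\mathcal W\to\Q^2/\Z^2$ if $|A_wt-L(w)|\leq\rho$ for all $w$ in some thick tree.

\begin{lemma}\label{lem:fit}
At most one point fits $L$. If $t$ fits $L$, then $t$ is recursive in $L$.
\end{lemma}

\begin{proof}
Suppose that $t$ and $t'$ fit $L$, on trees $T$ and $T'$, and let $v=t-t'$. Then $|A_wv|\leq2\rho$ for $w\in T\cap T'$, and each node of $T\cap T'$ has at least $100$ immediate successors in $T\cap T'$. By Lemma~\ref{lem:matrices}(a) there is a branch along which $|A_wv|$ at least doubles at every step. Hence $v=0$.

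By K\"onig's lemma, a point fits $L$ if and only if for each $n$ it satisfies the required inequalities on the first $n$ levels of some thick tree. For fixed $n$ this is a finite union of finite intersections of closed conditions, given effectively from $L$. So $\{t\}$ is a $\Pi^0_1(L)$ singleton in the effectively compact space $\T^2$, and $t$ is recursive in $L$.
\end{proof}

Let $Y_*$ be the space of all sequences $y=(y_m)_{m\in\omega}$ of functions $y_m\colon\F_2\to2^\omega$. The group $\F_2$ acts on it by $(\gamma y)_m(\gamma')=y_m(\gamma^{-1}\gamma')$. Using a recursive enumeration of $\F_2$, regard each $y_m$ as a real, and consider the Turing ideal
\[
J(y)=\{u\mid u\leq_{\mathrm T}y_0\oplus\dots\oplus y_m\text{ for some }m\}.
\]
Then $J(\gamma y)=J(y)$. For $t\in\T^2$ we write $t\in J(y)$ if $t$ is recursive in a member of $J(y)$. The point of the next result is that no parameter describing $\theta$ enters its conclusion.

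\begin{proposition}\label{prop:decode}
Let $\theta\colon\T^2\to Y_*$ be measurable and countable-to-one, and suppose that it sends each $\SL$-orbit into an $\F_2$-orbit. Then $t\in J(\theta(t))$ for almost every $t$.
\end{proposition}

\begin{proof}
We work on an invariant conull Borel set $\Omega$ on which $\theta$ is Borel. By the Lusin--Novikov theorem~\cite[Theorem~18.10]{Ke} there is a Borel $j\colon\Omega\to\omega$ such that $\Theta=(\theta,j)\colon\Omega\to Y_*\times\omega$ is injective. Choose Borel maps $\ell\colon\Omega\to\Q^2/\Z^2$ and $c_i\colon\Omega\to\F_2$ with $|\ell(t)-t|\leq\rho$ and $\theta(A_it)=c_i(t)\theta(t)$. Put
\[
\iota(t)=\bigl(\ell(t),\ (c_i(t),j(A_it))_{1\leq i\leq300}\bigr).
\]
This map takes values in a countable set. It is a Borel function of $\Theta(t)$, because $\Theta$ is a Borel injection.

The sets of pairs $(y,n)$ that are determined by finitely many bits of $y$ and by $\min(n,n_0)$, for some $n_0$, form an algebra generating the Borel sets of $Y_*\times\omega$. So there is a finite-valued function $\tau$ on $Y_*\times\omega$, with fibres in this algebra and with values in the same countable set, such that
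\[
B_0=\{t\in\Omega\mid\tau(\Theta(t))\neq\iota(t)\}
\]
has measure at most $1/12$.

We use $\tau$ as a program. Given $p=(y,n)\in Y_*\times\omega$, define states $p_w$ and labels $L_p(w)$ for $w\in\mathcal W$ by recursion. Start with $p_\emptyset=p$. If $p_w=(y',n')$ and $\tau(p_w)=(q,(\gamma_i,n_i)_i)$, set $L_p(w)=q$ and $p_{w^\frown i}=(\gamma_iy',n_i)$. There is $m$ such that $\tau$ reads only the coordinates $y'_0,\dots,y'_m$, and shifting does not mix coordinates. Hence $L_p$ is recursive in $y_0\oplus\dots\oplus y_m$.

Next we discard the points from which errors are hard to avoid. Let $B_{n+1}=B_0\cup B_n^*$ and $B=\bigcup_nB_n$. The sets $B_n$ increase, and $\mu(B_n)\leq1/6$ by induction and Lemma~\ref{lem:matrices}(b). Thus $\mu(B)\leq1/6$. If $t\in\Omega\setminus B$, then $t\notin B_0$, and $A_it\in B$ for fewer than $100$ values of $i$.

Fix $t\in\Omega\setminus B$ and let $p=\Theta(t)$. The tree
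\[
T=\{w\mid A_vt\notin B\text{ for every initial segment }v\text{ of }w\}
\]
is thick. By induction on $w\in T$ we have $p_w=\Theta(A_wt)$ and $L_p(w)=\ell(A_wt)$. So $t$ fits $L_p$, and $t\in J(\theta(t))$ by Lemma~\ref{lem:fit}. The Borel set $\{t\in\Omega\mid t\in J(\theta(t))\}$ is $\SL$-invariant and has measure at least $5/6$. By ergodicity it is conull.
\end{proof}

\section{The main construction}\label{sec:construction}

Fix a Borel set $P\subseteq(2^\omega)^2\times(2^\omega)^k\times(2^\omega)^k$, so that we can speak of partial witnesses for a pair of reals. We associate with $P$ a Borel family of treeable equivalence relations. No determinacy is used in this section.

\subsection{The groups}
Let $\F_\omega$ be the free group on generators $\gamma_0,\gamma_1,\dots$. By the Feldman--Moore theorem~\cite{FM}, Turing equivalence is generated by countably many Borel automorphisms of $2^\omega$. Let the $\gamma_{2i+1}$ act as these automorphisms, and let the $\gamma_{2i}$ act trivially. The orbits of $\F_\omega$ are then the Turing degrees.

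Let $K=\prod_n\mathrm{Sym}(n)$, a profinite group. Since free groups are residually finite, the sequences in $K^\omega$ on which a given nontrivial word does not vanish form a dense open set. By the Baire category theorem there is therefore an injective homomorphism $\gamma\mapsto\bar\gamma$ of $\F_\omega$ into $K$ such that $\{\bar\gamma_{2i}\mid i\in\omega\}$ is dense in $K$.

Let $C$ and $\Lambda$ be as in Lemma~\ref{lem:free}. Split $C$ into three Cantor sets. Identify the $\gamma_i$ with distinct points of the first, and parametrize the other two by homeomorphisms $x\mapsto r_x$ and $u\mapsto s_u$ defined on $2^\omega$. Thus $\F_\omega\leq\Lambda\leq G$. Let $\pi\colon\Lambda\to\F_\omega$ be the homomorphism which fixes each $\gamma_i$ and sends all other members of $\{a,b\}\cup C$ to $1$.

\subsection{The equivalence relations $E_x$}

\begin{definition}
A \textbf{chain} is a tuple
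\[
z=(d,x_0,\phi_1,x_1,\dots,\phi_n,x_n),\qquad n\geq0,
\]
where $d,x_0,\dots,x_n$ are reals and each $\phi_i\colon I_d\to2^\omega$ is a partial witness for $(x_{i-1},x_i)$. We say that $z$ \textbf{ends at} $x_n$. Put
\[
S(z)=\{r_{x_0}\}\cup\{s_u\mid u\in I_d\},\qquad\Lambda_z=\langle a,b,\F_\omega,S(z)\rangle.
\]
\end{definition}

Coding $\phi_i$ by the sequence $(\phi_i(\Phi^d_e))_{e\in\omega}$ makes the set $Z$ of chains a standard Borel space. An element $\gamma\in\F_\omega$ acts on $Z$ by replacing $d$ with $\gamma d$ and leaving the $x_i$ and the functions $\phi_i$ unchanged. This makes sense because $I_{\gamma d}=I_d$. On codes it is a Borel re-indexing, so the action is Borel. Note that $S(\gamma z)=S(z)$.

Let $\Lambda$ act on $X_*=Z\times K\times G$ by
\[
\lambda\cdot(z,q,g)=\bigl(\pi(\lambda)z,\ \overline{\pi(\lambda)}\,q,\ \lambda g\bigr).
\]
Let $E_*$ be the equivalence relation on $X_*$ in which the class of $(z,q,g)$ is its orbit under the countable group $\Lambda_z$. This is well defined since $\Lambda_{\gamma z}=\Lambda_z$.

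Join $p=(z,q,g)$ to $s^{\pm1}p$ for each $s\in\{a,b,\gamma_0,\gamma_1,\dots\}\cup S(z)$. This graph is Borel and locally countable, because $S(z)$ is enumerated by Borel functions of $z$. The group $\Lambda$ acts freely, so the component of $p$ is a copy of the Cayley tree of $\Lambda_z$. Hence $E_*$ is a treeable countable Borel equivalence relation.

Let $X_x$ be the set of points of $X_*$ whose chain ends at $x$, and let $E_x$ be the restriction of $E_*$ to $X_x$. These form a Borel family of treeable relations.

\subsection{Recovering the set $S(z)$}
For $p=(z,q,g)\in X_*$ write $S(p)=S(z)$. This set depends only on the $E_*$-class of $p$.

\begin{proposition}\label{prop:tags}
Let $z\in Z$ and $N=\langle a,b,S(z)\rangle$. Let $\theta\colon G\to X_*$ be measurable and countable-to-one, with $\theta(\nu g)\mathrel{E_*}\theta(g)$ for all $\nu\in N$ and $g\in G$. Then $S(z)\subseteq S(\theta(g))$ for almost every $g$.
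\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:ioana} to the $K$-coordinate of $\theta$, taking for $N'$ the image of $\F_\omega$. A continuous homomorphism from the connected group $G$ to $K$ is trivial. So this coordinate has a constant value $q'$ on a set $B$ of positive measure. By ergodicity $\Gamma B$ is conull. For $g\in\Gamma B$ put $\theta'(g)=\theta(\gamma g)$, where $\gamma$ is the first element of $\Gamma$, in a fixed enumeration, with $\gamma g\in B$. Then $\theta'$ is measurable and countable-to-one, $\theta'(g)\mathrel{E_*}\theta(g)$, and we can write
\[
\theta'(g)=(\zeta(g),q',\vartheta(g)).
\]

For $\nu\in N$ and almost every $g$, there is $\lambda\in\Lambda_{\zeta(g)}$ with $\theta'(\nu g)=\lambda\cdot\theta'(g)$. Comparing $K$-coordinates gives $\pi(\lambda)=1$, and so $\zeta(\nu g)=\zeta(g)$. By ergodicity $\zeta$ is almost everywhere equal to a single chain $z'$. It follows that $\vartheta(\nu g)\in\Lambda_{z'}\vartheta(g)$ for almost every $g$.

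Now apply Proposition~\ref{prop:ioana} to $\vartheta$. We get a continuous homomorphism $\delta\colon G\to G$ and $y\in G$ such that $\delta(N)\subseteq\Lambda_{z'}$ and $\vartheta(g)=\delta(g)y$ on a set of positive measure. As $\theta'$ is countable-to-one, $\delta$ is nontrivial. Every nontrivial two-dimensional representation of $\SU$ is equivalent to the standard one, so $\delta$ preserves traces. Thus each $s\in S(z)$ has the same trace as an element of $\Lambda_{z'}$. By Lemma~\ref{lem:free}(b), $s\in S(z')$. Finally, $S(\theta(g))=S(z')$ for almost every $g$.
\end{proof}

\section{Completeness}\label{sec:completeness}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $R$ be a $\bS^2_1$ quasi-order. Take $P$ from Lemma~\ref{lem:skolem}, so that $x\mathrel{R}y$ holds exactly when $(x,y)$ has a witness. Let $(X_x,E_x)$ be the family built from $P$ in Section~\ref{sec:construction}. By Lemma~\ref{lem:lift} it is enough to show that $x\mathrel{R}y\Leftrightarrow E_x\leq E_y$.

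Suppose that $h$ is a witness for $(x,y)$. Extend each chain $z=(d,\dots,x)$ to the chain $z^+=(d,\dots,x,h{\restriction}I_d,y)$. The map $z\mapsto z^+$ is injective and $\F_\omega$-equivariant, and $S(z^+)=S(z)$. Hence $(z,q,g)\mapsto(z^+,q,g)$ reduces $E_x$ to $E_y$.

Conversely, let $f$ reduce $E_x$ to $E_y$. Consider the invariant subset of $X_x$ consisting of the points $((d,x),q,g)$, whose chain has $n=0$. Identify it with $2^\omega\times(K\times G)$.

We first check that on this set $E_x$ is ergodic over the degrees. Let $B$ be invariant. The section $B_d\subseteq K\times G$ is invariant under left translation by $(1,a)$, $(1,b)$ and all $(\bar\gamma_{2i},\gamma_{2i})$. These elements generate a dense subgroup of $K\times G$, so $B_d$ is null or conull. Moreover $B_{\gamma d}=(\bar\gamma,\gamma)B_d$ for $\gamma\in\F_\omega$. Hence $\mu(B_d)$ depends only on the degree of $d$.

For $p=((d,x),q,g)$, write the chain of $f(p)$ as
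\[
(d^p,x_0^p,\phi_1^p,x_1^p,\dots,\phi^p_{n^p},x^p_{n^p}),\qquad x^p_{n^p}=y.
\]
The number $n^p$, the reals $x_i^p$, the functions $\phi_i^p$ and the set $I_{d^p}$ depend only on the class of $p$.

Fix $d$ and $q$. The map $g\mapsto f((d,x),q,g)$ is measurable by $\AD$, and it is countable-to-one because $f$ is a reduction. Since $\pi$ is trivial on $\langle a,b,S(d,x)\rangle$, Proposition~\ref{prop:tags} applies to it. By Fubini's theorem we conclude that for every $d$,
\begin{equation}\label{eq:domains}
x_0^p=x\quad\text{and}\quad I_d\subseteq I_{d^p}\qquad\text{for almost all }(q,g).
\end{equation}

On a large set, the sequence $(x_0^p,\dots,x^p_{n^p})$ has a constant value $(x_0,\dots,x_n)$. We have $x_n=y$, and $x_0=x$ by~\eqref{eq:domains}. On that set $\phi_i^p$ is a partial witness for $(x_{i-1},x_i)$ with domain $I_{d^p}$. Given a real $u$, apply~\eqref{eq:domains} to all $d\geq_{\mathrm T}u$ to see that $\{p\mid u\in I_{d^p}\}$ is large. By Lemma~\ref{lem:glue}, each pair $(x_{i-1},x_i)$ has a witness. Therefore
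\[
x=x_0\mathrel{R}x_1\mathrel{R}\cdots\mathrel{R}x_n=y,
\]
and $x\mathrel{R}y$ because $R$ is a quasi-order.
\end{proof}

\section{Universality}\label{sec:universality}

For Theorem~\ref{th:B} we decorate the orbits of the space $Y_*$ of Section~\ref{subsec:torus}. A reduction might hide information in the decoration itself. So we require the domain of the decoration to contain every real that can be computed from finitely many of its own layers.

\begin{proof}[Proof of Theorem~\ref{th:B}]
Let $A\subseteq2^\omega$ be $\bS^2_1$, and take $P$ from Lemma~\ref{lem:skolem}. Each $y\in Y_*$ codes a countable set of pairs of reals,
\[
\phi_y=\bigl\{\bigl((y_m(\gamma))_{2e},\,(y_m(\gamma))_{2e+1}\bigr)\bigm|m\geq1,\ \gamma\in\F_2,\ e\in\omega\bigr\},
\]
which depends only on the $\F_2$-orbit of $y$. Let $Y_x$ be the set of $y\in Y_*$ such that $\phi_y$ is a function, $J(y)\subseteq\dom\phi_y$, and $\phi_y$ is a partial witness for $x$. This condition is Borel in $(x,y)$ and $\F_2$-invariant in $y$. Let $F_x$ be the orbit equivalence relation on $Y_x$. We always have $F_x\leB E_\infty$. By Lemma~\ref{lem:lift} and the Schr\"oder--Bernstein theorem, it is enough to show that $x\in A\Leftrightarrow E_\infty\leq F_x$.

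Suppose that $h$ is a witness for $x$. For a real $r$, define $H(r)$ by $(H(r))_{2e}=\Phi^r_e$ and $(H(r))_{2e+1}=h(\Phi^r_e)$. Given $p\in X_\infty$, let $y_0(\gamma)$ be the constant sequence with value $p(\gamma)$, and let
\[
y_{m+1}(\gamma)=H(\gamma^{-1}y_0\oplus\dots\oplus\gamma^{-1}y_m).
\]
By induction on $m$, the map $p\mapsto y$ is $\F_2$-equivariant. It is injective, and $\phi_y=h{\restriction}J(y)$. So it reduces $E_\infty$ to $F_x$.

Conversely, suppose that $E_\infty\leq F_x$. Define a countable Borel equivalence relation $E$ on $2^\omega\times\T^2$ by letting $(d,t)\mathrel{E}(d',t')$ if $d\equiv_{\mathrm T}d'$ and $t'=Mt+v$ for some $M\in\SL$ and some $v\in\T^2$ recursive in $d$. If $B$ is $E$-invariant, then $B_d$ is $\SL$-invariant and depends only on the degree of $d$. So $E$ is ergodic over the degrees. Since $E\leB E_\infty$, there is a reduction $f$ of $E$ to $F_x$. Then $p\mapsto\phi_{f(p)}$ is an invariant assignment of partial witnesses for $x$.

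Fix a real $u$ and let $v=(\sum_nu(n)3^{-n-1},0)\in\T^2$. The point $v$ and the real $u$ are recursive in the same oracles. Let $d\geq_{\mathrm T}u$. The map $t\mapsto f(d,t)$ is measurable by $\AD$, and it satisfies the other hypotheses of Proposition~\ref{prop:decode} because $f$ is a reduction. Hence for almost every $t$,
\[
t\in J(f(d,t))\quad\text{and}\quad t+v\in J(f(d,t+v)).
\]
As $(d,t)\mathrel{E}(d,t+v)$, these two Turing ideals coincide. Therefore the ideal contains $v$, and so it contains $u$. We have shown that $u\in\dom\phi_{f(d,t)}$ for all $d\geq_{\mathrm T}u$ and almost all $t$. Thus $\{p\mid u\in\dom\phi_{f(p)}\}$ is large. By Lemma~\ref{lem:glue}, $x$ has a witness, so $x\in A$.
\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{Cardinality in an inner model}

\begin{theorem}\label{th:sentence}
Let $\sigma$ be a $\Sigma^2_1$ sentence with real parameters. There are countable Borel equivalence relations $(Y,F)$, $(X,E)$ and $(X',E')$, the last two treeable, such that in every inner model of $\DC+\AD^+$ containing all the reals, each of the statements
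\[
|Y/F|=|X_\infty/E_\infty|,\qquad|X/E|\leq|X'/E'|,\qquad|X'/E'|\leq|X/E|
\]
is equivalent to $\sigma$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:skolem} and the two constructions to the formulas defining $A=\{x\mid\sigma\}$ and $R=\{(x,y)\mid x=y\vee\sigma\}$. These steps are carried out in $\ZF+\DC$. They involve only reals and Borel sets, so they are absolute to every inner model containing all the reals. In each such model $R$ defines a quasi-order. Let $F$ be any $F_x$, and let $E=E_x$ and $E'=E_y$ for some $x\neq y$. The proofs of Theorems~\ref{th:A} and~\ref{th:B}, run inside the given model, yield the equivalences.
\end{proof}

Together with Lemma~\ref{lem:lift}, this shows that two such models order the treeable countable Borel quotients in the same way if and only if they satisfy the same $\Sigma^2_1$ sentences with real parameters.

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
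Recall from~\cite{So} that $\R^\#$ is a set of formulas with real constants, and hence a set of reals. It is characterized by syntactic conditions together with the well-foundedness of the countably generated models built from it. These conditions are projective in the set, so ``$\R^\#$ exists'' is a $\Sigma^2_1$ sentence. Apply Theorem~\ref{th:sentence}, and recall that $F\leB E_\infty$.
\end{proof}

\subsection{The complexity of reductions}

\begin{proof}[Proof of Corollary~\ref{cor:liberal}]
The first assertion is part of Lemma~\ref{lem:lift}. For the second, take $A\in\bS^2_1\setminus\bD^2_1$ and let $(F_x)$ be the family given by Theorem~\ref{th:B}. Let $A_n\subseteq A$ be the set of $x$ for which some reduction of $E_\infty$ to $F_x$ has $\bS^1_n(D)$ graph. Quantifying over the sections of a universal set, we see that $A_n$ is projective in $D$. Hence $\bigcup_nA_n\in\bD^2_1$, and there is $x\in A\setminus\bigcup_nA_n$. Take $F=F_x$.
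\end{proof}

\subsection{Souslin quasi-orders and uncountable graphs}
By Theorems~\ref{th:A} and~\ref{th:basis}, if $\AD$ holds and $\mathrm V=\LR$, then the Souslin quasi-orders on $2^\omega$ are precisely the cardinality orders of Borel families of treeable countable Borel equivalence relations. This answers question~\ref{q:A}. The embeddability relations of~\cite{AMR} on graphs of size less than $\bd^2_1$ also occur among these cardinalities.

\begin{corollary}[$\AD^+$]
For every infinite cardinal $\kappa<\bd^2_1$, the partial order of bi-embeddability classes of graphs on $\kappa$ embeds into the cardinalities of treeable countable Borel quotients.
\end{corollary}

\begin{proof}
Fix a $\bD^2_1$ prewellordering $\preceq$ of the reals of length $\kappa$. By Moschovakis's coding lemma~\cite[Section~7D]{Mo}, the set of codes of any subset of $\kappa\times\kappa$ is $\bS^1_1(\preceq)$. A universal set therefore gives a surjection of the reals onto $\mathcal P(\kappa\times\kappa)$, and hence a surjection $x\mapsto G_x$ onto the graphs on $\kappa$. Embeddings are also subsets of $\kappa\times\kappa$, so ``$G_x$ embeds into $G_y$'' is a quasi-order projective in $\preceq$. Apply Theorem~\ref{th:A} to it, and send the class of $G_x$ to $|X_x/E_x|$.
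\end{proof}

\begin{remark}
In Theorem~\ref{th:A}, treeable cannot be replaced by hyperfinite. Up to Borel bi-reducibility, a hyperfinite relation is either equality on a standard Borel space or the relation $E_0$ of eventual agreement on $2^\omega$~\cite{DJK}. Under $\AD$ these have distinct cardinalities, so on hyperfinite relations cardinality agrees with $\leB$. We do not know whether, for an arbitrary countable Borel $E$, the inequality $|X/E|\leq|2^\omega/E_0|$ can depend on the model of determinacy.
\end{remark}

\end{document}
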